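\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\Star}{\mathsf{Star}}
\newcommand{\Tot}{\mathsf{Tot}}

\title{Connectivity Oracles for Graphs Whose Vertices Fail and Recover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study connectivity in a fixed graph whose vertices fail and recover one at a time, with at most
$d$ of them down at any moment. Existing vertex-failure oracles process the failed set as a batch,
so a single change costs $\Ot(d^2)$ time. We give a Monte Carlo structure that handles each failure
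or recovery in $\Ot(d^{3/2})$ worst-case time and each query in $O(d+\log n)$ time, after $\Ot(md)$
preprocessing. More generally, for every $\epsilon\in[0,1/2]$ we obtain update time
$\Ot(d^{2-\epsilon})$ in space $\Ot(md^{3\epsilon/2})$. If the vertices that can fail lie on a given
path, the update time drops to $\Ot(d)$, which is optimal up to $d^{o(1)}$ factors under the OMv
conjecture. We do not reach this bound in general.

The main tool is a representation of connectivity by artificial edges, few of which change when one
vertex changes state. A handful of random vertex pairs, called sentinels, detects each part of the
graph whose precomputed artificial edges may no longer suffice.
\end{abstract}

\section{Introduction}

In the \emph{dynamic subgraph model} we preprocess an undirected graph $G=(V,E)$ with $n$ vertices
and $m$ edges. We then maintain a set $D$ of \emph{failed} vertices, initially empty. An update adds
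one vertex to $D$ or removes one, and a query asks whether two \emph{live} vertices, those outside
$D$, are connected in $G-D$. A large network may see very many failures over its lifetime while only
a few are outstanding at once. We therefore assume that $|D|\le d$ at all times, for a parameter $d$
known in advance, and look for running times that depend on $d$ and only polylogarithmically on $n$.
The notation $\Ot(\cdot)$ hides $\poly(\log n)$ factors.

\paragraph{Dynamic Subgraph Connectivity.}
Frigioni and Italiano~\cite{FI00} obtained polylogarithmic amortized bounds for planar graphs with no
limit on $|D|$. For general graphs, Chan, P\v{a}tra\c{s}cu, and Roditty~\cite{CPR11} achieved
$\Ot(m^{2/3})$ amortized update time and $\Ot(m^{1/3})$ query time. One can also simulate a vertex
update by fewer than $n$ edge updates, each taking polylogarithmic worst-case
time~\cite{KKM13,MPY26}. Neither method benefits from $D$ being small.

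A second line of work assumes that $D$ is small and arrives as one \emph{batch}. Duan and
Pettie~\cite{DP10,DP20} process a batch in $\Ot(d^3)$ time deterministically, or in $\Ot(d^2)$ time
with randomization, and then answer queries in $O(d)$ time. They asked whether the update time can be
made subquadratic, or even $\Ot(d)$. Long and Saranurak~\cite{LS22} showed that for batches it cannot,
assuming the OMv conjecture, and gave a deterministic oracle with update time $d^2n^{o(1)}$. The
subpolynomial factors were removed from the update time by Long and Wang~\cite{LW24}, and from the
preprocessing time by Bhattacharya, Farokhnejad, Saranurak, and Wang~\cite{BFSW26}.

These results leave open the cost of a \emph{single} failure or recovery. The batch lower bound
amounts to only $d^{1-o(1)}$ per vertex. Yet the best upper bound of the form $\poly(d,\log n)$ that
we know of is $\Ot(d^2)$, obtained by processing all of $D$ again after every change.

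\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|l|}\hline
 & One failure or recovery & Query & Space & Preprocessing\\\hline\hline
\cite{CPR11}, deterministic & $\Ot(m^{2/3})$ amortized & $\Ot(m^{1/3})$ & $\Ot(m^{4/3})$ & $\Ot(m^{4/3})$\\\hline
\cite{KKM13}, Monte Carlo & $\Ot(n)$ & $\Ot(1)$ & $\Ot(m)$ & $\Ot(m)$\\\hline
\cite{DP20}, Monte Carlo & $\Ot(d^2)$ & $O(d)$ & $\Ot(m)$ & $\Ot(mn)$\\\hline
\cite{BFSW26}, deterministic & $\Ot(d^2)$ & $O(d)$ & $\Ot(m)$ & $\Ot(md)$\\\hline\hline
\textbf{New}, $0\le\epsilon\le 1/2$ & $\Ot(d^{2-\epsilon})$ & $O(d+\log n)$ & $\Ot(md^{3\epsilon/2})$ & $\Ot(md)$\\\hline
\textbf{New}, failures on a path & $\Ot(d)$ & $O(d+\log n)$ & $\Ot(m\sqrt d)$ & $\Ot(md)$\\\hline
\end{tabular}
\caption{\label{tab}Connectivity with at most $d$ simultaneous vertex failures. The oracles
of~\cite{DP20,BFSW26} process a whole batch within the stated update time. The new structures are
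Monte Carlo.}
\end{table}

\paragraph{New Results.}
We show that one change is polynomially cheaper than a batch. See Table~\ref{tab} for a comparison.

\begin{theorem}\label{thm:main}
Let $c$ be a constant, and let $d\le n$ and $1\le g\le\sqrt d$ be integers. In $\Ot(md)$ expected time
we can build a structure of size $\Ot(mg^{3/2})$ that, as long as $|D|\le d$, handles each failure or
recovery in $\Ot(d^2/g)$ worst-case time and each query in $O(d+\log n)$ time. Over any sequence of at
most $n^c$ operations, all answers are correct with probability at least $1-n^{-c}$. Operations may
depend on earlier answers.
\end{theorem}

Taking $g=\lfloor\sqrt d\rfloor$ gives update time $\Ot(d^{3/2})$. At the other end, any polynomial
overhead $d^{\delta}$ in space already gives a truly subquadratic update time. Edges may fail and
recover as well if we subdivide them and count them toward $d$.

\begin{theorem}\label{thm:path}
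Suppose we are given a path in $G$ that contains every vertex that can fail. Then
Theorem~\ref{thm:main} holds with update time $\Ot(d)$ and space $\Ot(m\sqrt d)$.
\end{theorem}

We build on the framework of~\cite{DP20}. It decomposes $G$ into nested connected components and,
following~\cite{CPR11}, replaces each component by \emph{artificial edges} among its neighbors. The
artificial edges of the $\Ot(d)$ components that contain failures are invalid. They form complete
bipartite graphs, and~\cite{DP20,LS22} cancel them by a product formula. This is what makes single
updates expensive. One vertex may occur in all $\Ot(d)$ products, and each product contributes to
$\Ot(d)$ pieces of the graph, so one change triggers a full matrix--vector multiplication.

We choose the artificial edges so that this does not happen. A component with at most $2d$ neighbors
receives only $\Ot(d^2/g)$ of them, which we delete one by one when they become invalid. A component
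with more neighbors receives a few stars with random centers. So few edges cannot withstand every
failure set, and a component that loses too many must be repaired explicitly. We cannot watch all
components, because a vertex may be adjacent to a huge number of them. Instead each component that is
at risk watches $O(\log n)$ random pairs of its neighbors, and it is repaired only while both members
of some watched pair are down. A counting argument shows that few components are under repair at any
time, and that far fewer enter or leave this state in one update.

\paragraph{Lower Bounds.}
The OMv conjecture~\cite{HKNS15} implies that, after polynomial preprocessing of an $N\times N$
Boolean matrix $M$, answering $N$ online queries $x^{\mathsf T}My$ takes $N^{3-o(1)}$ time. Join two
$N$-cliques according to $M$, make a vertex $s$ adjacent to the first, and make $t$ adjacent to the
second. Each product then costs at most $2N$ updates and one query. So update time $\Ot(d^{1-\epsilon})$
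together with query time $\Ot(d^{2-\epsilon})$ is ruled out. This also applies to
Theorem~\ref{thm:path}, since one permanently failed vertex can link the two cliques into a path.
Theorem~\ref{thm:main} is a factor of about $\sqrt d$ above this bound, and we have not closed the gap.
Other lower bounds for these oracles~\cite{KPP16} assumed the 3SUM conjecture, which Alman and
Vassilevska Williams~\cite{AV26} have since refuted.

\paragraph{Related Work.}
Batches that switch vertices on as well as off are treated in~\cite{HN16,LW24}. Batch oracles whose
update and query times are independent of $n$ appear in~\cite{PSSTV22,LLPSW26}. In all of these the
batch is processed from scratch.

Several of our ingredients are borrowed. The query algorithm and the rate at which centers are sampled
in Section~\ref{sec:build} come from~\cite{DP20}. So does the idea of finding components in need of
repair by examining pairs of failed vertices, which is also used in~\cite{LS22}. Our additions are the
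quotas and the sampling of sentinels, which bound the work of a single update. Sentinels resemble the
watched literals of SAT solvers~\cite{Chaff}. Cut sketches are due to~\cite{AGM12,KKM13}. The path
separator of Lemma~\ref{lem:sep} is a standard consequence of depth-first search, and DFS trees have
been applied to vertex failures in~\cite{BCCK16,Kos23}.

\subsection{Organization}

Section~\ref{sec:hier} describes the hierarchy of components and reduces the problem to connectivity
among $\Ot(d)$ path segments. Section~\ref{sec:art} defines the artificial edges and bounds how many
change in one update. Section~\ref{sec:sketch} maintains sketches of the segments, and
Section~\ref{sec:final} proves the two theorems. Section~\ref{sec:concl} lists open problems.

\section{The Path Hierarchy}\label{sec:hier}

We assume that $G$ is connected, since its connected components can be treated separately. We use
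paths in place of the low-degree trees of~\cite{DP20}.

\begin{lemma}\label{lem:sep}
In a connected graph with $k$ vertices we can find, in linear time, a path whose removal leaves
connected components of at most $k/2$ vertices each.
\end{lemma}

\begin{proof}
In a DFS tree, let $z$ be the deepest vertex whose subtree has more than $k/2$ vertices, and remove
the path from the root to $z$. Every edge joins an ancestor to a descendant, so the remaining
connected components are the subtrees hanging off this path. Those below $z$ are small enough by the
choice of $z$. The others are disjoint from the subtree of $z$.
\end{proof}

The \emph{path hierarchy} is a rooted tree whose nodes we call \emph{components}. A component $\gamma$
has a connected vertex set $V(\gamma)$ and a path $P(\gamma)$, obtained by applying
Lemma~\ref{lem:sep} to $G[V(\gamma)]$. The root has vertex set $V$, and the children of $\gamma$ are
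the connected components of $G[V(\gamma)]-P(\gamma)$. The paths partition $V$, so there are at most $n$
components. We write $\gamma(v)$ for the component whose path contains $v$. We number the vertices so
that each path is an interval of $[1,n]$, in path order.

Let $A(\gamma)$ be the sorted list of vertices outside $V(\gamma)$ with a neighbor in $V(\gamma)$, and
put $h=\lfloor\log_2 n\rfloor+2$.

\begin{lemma}\label{lem:hier}
The hierarchy and its lists can be built in $\Ot(m)$ time, and they have the following properties.
\begin{enumerate}
\item A vertex $v$ lies in $V(\gamma)$ for at most $h$ components, namely $\gamma(v)$ and its ancestors.
\item Each vertex of $A(\gamma)$ lies on the path of a proper ancestor of $\gamma$.
\item $\sum_\gamma|A(\gamma)|\le 2mh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sizes at least halve from parent to child, which gives Part 1 and the construction time. If $\gamma'$
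is the parent of $\gamma$, then $A(\gamma)\subseteq P(\gamma')\cup A(\gamma')$, so Part 2 follows by
induction. For Part 3, charge $y\in A(\gamma)$ to an oriented edge $(x,y)$ with $x\in V(\gamma)$. By
Part 1, each oriented edge is charged at most $h$ times.
\end{proof}

Fix a set $D$ of at most $d$ failed vertices. A component is \emph{affected} if $V(\gamma)$ meets $D$.
There are at most $dh$ affected components, and their ancestors are affected too. Define
\[
X=\Big(\bigcup_{\gamma\text{ affected}}P(\gamma)\Big)-D .
\]
The union contains $D$, and removing $D$ cuts the affected paths into at most $dh+d$ \emph{segments}.
Each segment is an interval and is connected in $G-D$.

\begin{definition}\label{def:faithful}
A multigraph $H$ on $V$ is \emph{faithful} for $D$ if the following hold.
\begin{enumerate}
\item $H$ contains every edge of $G$.
\item Any two live vertices that are adjacent in $H$ are connected in $G-D$.
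\item For every unaffected $\gamma$, the graph $H[A(\gamma)-D]$ is connected or has no vertices.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduce}
If $H$ is faithful for $D$, then two vertices of $X$ are connected in $G-D$ if and only if they are
connected in $H[X]$.
\end{lemma}

\begin{proof}
Property 2 gives the ``if'' direction. Conversely, take a path in $G-D$ between two vertices of $X$.
The live vertices outside $X$ are partitioned by the sets $V(\gamma)$ of the maximal unaffected
components. For such a $\gamma$, Lemma~\ref{lem:hier}(2) gives $A(\gamma)-D\subseteq X$. Hence each
maximal subpath outside $X$ stays in one such $V(\gamma)$, and the vertices just before and after it
belong to $A(\gamma)-D$. They are connected in $H[X]$ by Property 3. The edges of the path with both
ends in $X$ belong to $H[X]$ by Property 1.
\end{proof}

\begin{lemma}\label{lem:query}
Suppose that failed vertices and affected components are marked, and that the segments are kept in a
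search tree, each labeled with its connected component in $G-D$. Then a query takes $O(d+\log n)$ time.
\end{lemma}

\begin{proof}
For a live vertex $u\notin X$, let $\hat\gamma(u)$ be the highest unaffected component containing
$u$. It is found in $O(h)$ time. If both query vertices lie outside $X$ and have the same
$\hat\gamma$, they are connected. Otherwise, replace each query vertex $u\notin X$ by a live member of
$A(\hat\gamma(u))$, which takes at most $d+1$ probes. If there is none, then $V(\hat\gamma(u))$ is a
connected component of $G-D$ that misses the other query vertex, and the answer is no. In the
remaining case we have two vertices of $X$, and we compare the labels of their segments.
\end{proof}

\section{Artificial Edges and Sentinels}\label{sec:art}

We now define a multigraph $H_D$ for each failed set $D$. It depends only on $D$ and on random choices
made during preprocessing. Let $\lambda=\lceil C\log_2 n\rceil\ge h$, where $C$ is a sufficiently large
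constant depending on $c$. A \emph{pair} is a set of two vertices. We use the following form of the
Chernoff bound: a sum of independent $0/1$ variables with mean at most $\mu$ exceeds $6\mu+\lambda$
with probability at most $2^{-\lambda}$.

\subsection{The Construction}\label{sec:build}

We classify the components by $s=|A(\gamma)|$. Two of the classes have a \emph{capacity} and a
\emph{quota}.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Class & Range of $s$ & Capacity $\kappa$ & Quota $Q$\\\hline
small & $s\le d/\sqrt g$ & $1$ & $g\lambda$\\
medium & $d/\sqrt g<s\le 2d$ & $dh+1$ & $dg\lambda$\\
large & $s>2d$ & & \\\hline
\end{tabular}
\end{center}

\paragraph{Large components.}
A large $\gamma$ draws $\lambda$ \emph{centers} from $A(\gamma)$, uniformly and independently. Each
draw $z$ defines a \emph{star}, consisting of the edges $\{z,y\}$ for $y\in A(\gamma)-\{z\}$. Repeated
draws define distinct stars.

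\paragraph{Small and medium components.}
The two classes are processed separately, each in an arbitrary order. Components \emph{claim} pairs,
and a pair is \emph{open} for a class while fewer than $\kappa$ components of that class have claimed
it. At the turn of $\gamma$, let $q$ be the number of open pairs inside $A(\gamma)$.
\begin{itemize}
\item If $q\le Q$, then $\gamma$ is \emph{settled}. Let $R(\gamma)$ consist of all these open pairs,
and put $B(\gamma)=\emptyset$.
\item If $q>Q$, then $\gamma$ is \emph{unsettled}. Let $R(\gamma)$ be a uniformly random set of $Q$ of
these open pairs. Form a set $B(\gamma)$ of \emph{centers} by taking each vertex of $A(\gamma)$
independently with probability $p=\min\{1,4s\lambda/q\}$.
\end{itemize}
In both cases $\gamma$ claims the pairs of $R(\gamma)$ and the open pairs inside $A(\gamma)$ that meet
$B(\gamma)$. Its set of artificial edges is
\[
E_\gamma=\begin{cases}
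\{\text{pairs inside $A(\gamma)$ claimed by $\gamma$ or an earlier small component}\} & \text{if $\gamma$ is small,}\\
R(\gamma)\cup\{\text{pairs inside $A(\gamma)$ that meet $B(\gamma)$}\} & \text{if $\gamma$ is medium.}
\end{cases}
\]
In either class, $E_\gamma$ contains every pair claimed by $\gamma$ and every pair inside $A(\gamma)$
that meets $B(\gamma)$. Moreover, every pair of $E_\gamma$ is claimed by some component. We store
$R(\gamma)$, $B(\gamma)$, and the claimant of each pair claimed in the small class. We do not store
the sets $E_\gamma$.

\begin{lemma}\label{lem:size}
With probability at least $1/2$, both of the following hold.
\begin{enumerate}
\item The total number of claims, and hence $|\bigcup_\gamma E_\gamma|$, is $\Ot(mg^{3/2})$.
\item Each $E_\gamma$ has $O(\lambda d^2/g)$ pairs and can be listed in $\Ot(d^2/g)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Given all earlier choices, the expected number of claims by $\gamma$ is at most
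$\min\{s^2,Q\}+8s\lambda$, since an open pair meets $B(\gamma)$ with probability at most $2p$. For a
small component, $\min\{s^2,Q\}\le s\sqrt{g\lambda}$. For a medium one, $Q\le sg^{3/2}\lambda$. By
Lemma~\ref{lem:hier}(3) and Markov's inequality, Part 1 holds with probability at least $3/4$.

For a small component we list $E_\gamma$ by testing the at most $s^2\le d^2/g$ pairs inside
$A(\gamma)$. For an unsettled medium component, $|B(\gamma)|$ has mean at most
$4s^2\lambda/Q\le 16d/g$. Except with probability $n2^{-\lambda}\le 1/4$, all medium components
therefore have $|B(\gamma)|\le 96d/g+\lambda$. Then
$|E_\gamma|\le dg\lambda+2d\,|B(\gamma)|=O(\lambda d^2/g)$, because $g\le d/g$.
\end{proof}

We repeat the construction until the bounds of Lemma~\ref{lem:size} hold. This at most doubles the
probability of any event.

\paragraph{Sentinels.}
Finally, each unsettled $\gamma$ draws $\lambda$ \emph{sentinels} from $R(\gamma)$, uniformly and
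independently. Sentinels are always counted with multiplicity. We call $\gamma$ \emph{tracked} if one
of its sentinels is contained in $D$. Its \emph{repair path} is then the path joining consecutive
members of the sorted list $A(\gamma)-D$.

\begin{definition}
The multigraph $H_D$ consists of the edges of $G$ together with the following edges for each
\emph{unaffected} component $\gamma$. A large $\gamma$ contributes its stars. A small or medium
$\gamma$ contributes $E_\gamma$, and also its repair path if it is tracked.
\end{definition}

\subsection{Good Failure Sets}

\begin{definition}\label{def:good}
A set $D$ of at most $d$ vertices is \emph{good} if the following hold.
\begin{enumerate}
\item Every large or unsettled $\gamma$ with $A(\gamma)\not\subseteq D$ has a live center or is tracked.
\item At most $18hd^2/g+\lambda$ sentinels are contained in $D$.
\item Each $v\in D$ belongs to at most $18hd/g+\lambda$ of the sentinels contained in $D$.
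\item Each $v\in D$ is the center of at most $4h\lambda$ stars of affected large components.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
Any fixed set $D$ of at most $d$ vertices is good with probability $1-O(ne^{-\lambda/8})$.
\end{lemma}

\begin{proof}
It suffices to analyze one run of the construction, without repetition.

Consider Property 1. Each center of a large component falls in $D$ with probability less than $1/2$,
so all of them do with probability less than $2^{-\lambda}$. For a small or medium $\gamma$, fix the
choices made before its turn and suppose it is unsettled. Let $\ell=|A(\gamma)-D|\ge 1$.

\paragraph{Case 1: $\ell>q/(4s)$.}
The probability that $\gamma$ has no live center is $(1-p)^\ell\le e^{-\lambda}$.

\paragraph{Case 2: $\ell\le q/(4s)$.}
At most $\ell s\le q/4$ of the $q$ open pairs contain a live vertex. By Hoeffding's inequality for
sampling without replacement, at least half the pairs of $R(\gamma)$ are contained in $D$, except with
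probability $e^{-Q/8}\le e^{-\lambda/8}$. Given this, $\gamma$ is tracked except with probability
$2^{-\lambda}$.

\medskip
For Properties 2 and 3, fix all the sets $R(\gamma)$, so that the sentinels are independent. A pair
belongs to $R(\gamma)$ for at most $\kappa$ components of a class. The expected number of sentinels
equal to that pair, summed over both classes, is therefore at most
\[
\frac{1\cdot\lambda}{g\lambda}+\frac{(dh+1)\lambda}{dg\lambda}\;\le\;\frac{3h}{g}.
\]
There are at most $d^2$ pairs inside $D$, and at most $d$ of them contain a given vertex. Both
properties follow from the Chernoff bound.

For Property 4, the affected large components have at most $dh\lambda$ stars. Each is centered at $v$
independently with probability less than $1/(2d)$, so the Chernoff bound applies with $\mu=h\lambda/2$.
A union bound over the components and the vertices of $D$ completes the proof.
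\end{proof}

\begin{lemma}\label{lem:faithful}
If $D$ is good, then $H_D$ is faithful for $D$.
\end{lemma}

\begin{proof}
The first property of Definition~\ref{def:faithful} is immediate. Every artificial edge joins two
members of $A(\gamma)$ for some unaffected $\gamma$. If both are live, they are connected through
$V(\gamma)$, which gives the second property.

For the third, let $\gamma$ be unaffected with $A(\gamma)\not\subseteq D$. Suppose $\gamma$ is large
or unsettled. Then it has a live center, which is adjacent in $H_D$ to the rest of $A(\gamma)$, or it
contributes its repair path. Now suppose $\gamma$ is settled. If it is small, $E_\gamma$ contains all
pairs inside $A(\gamma)$. If it is medium, each pair inside $A(\gamma)$ is claimed either by $\gamma$
or by $dh+1$ other components. At most $dh$ components are affected, so the pair lies in $E_{\gamma'}$
for some unaffected $\gamma'$. Thus $A(\gamma)$ is a clique of $H_D$ whenever $\gamma$ is settled.
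\end{proof}

\subsection{The Effect of One Update}

The stars of a large component may have too many edges to delete explicitly. We therefore write
$H_D=H_D^+-H_D^-$, where $H_D^-$ consists of the stars of the \emph{affected} large components. Thus
$H_D^+$ contains the stars of all large components, whatever $D$ is.

\begin{lemma}\label{lem:change}
Let $D$ and $D'$ be good sets that differ in one vertex $v$. Then $H_{D'}^+$ is obtained from $H_D^+$
by $O(\lambda^2d^2/g)$ edge insertions and deletions, which can be found in $\Ot(d^2/g)$ time.
\end{lemma}

\begin{proof}
The sentinels are kept in a dictionary keyed by pairs. For each component we maintain
$|V(\gamma)\cap D|$ and the number of its sentinels contained in $D$. We also maintain the list of
tracked components, with a search tree on $A(\gamma)-D$ for each of them.

We apply Definition~\ref{def:good} to the larger of $D$ and $D'$. The contribution of a small or
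medium component can change in only three ways.
\begin{enumerate}
\item \emph{It becomes affected or unaffected.} This happens only to components containing $v$, of
which there are at most $h$. We delete the old contribution and insert the new one. By
Lemma~\ref{lem:size}(2), this makes $O(h\lambda d^2/g)$ changes in total.
\item \emph{It becomes tracked or untracked.} Then it has a sentinel $\{v,y\}$ with $y\in D\cap D'$.
We find all such sentinels with at most $d$ lookups, and by Property 3 there are $O(\lambda d/g)$ of
them. A repair path has fewer than $2d$ edges, so this makes $O(\lambda d^2/g)$ changes.
\item \emph{It stays tracked, and $v$ enters or leaves its repair path.} By Property 2, there are
$O(\lambda d^2/g)$ tracked components. For each we test whether $v\in A(\gamma)$ and change at most
three edges.
\end{enumerate}
In each case the time, including the upkeep of counters and search trees, is $\Ot(d^2/g)$.
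\end{proof}

\section{Maintaining the Sketches}\label{sec:sketch}

It remains to find the connected components of $H_D[X]$ after each update. We use a standard linear
sketch; see~\cite{AGM12} for its application to graphs.

\begin{theorem}[$\ell_0$-sampling~\cite{JST11}]\label{thm:l0}
For every constant $c'$ there is a random linear map $M$ on $\mathbb Z^{\binom V2}$ with the following
properties. The description of $M$ takes $\Ot(1)$ words, and the image of a unit vector can be
computed in $\Ot(1)$ time. For any fixed $x$ with polynomially bounded entries, $Mx$ takes $\Ot(1)$
words. From $Mx$, with probability $1-n^{-c'}$, an $\Ot(1)$-time decoder either returns the index of a
nonzero coordinate of $x$ or correctly reports that $x=0$.
\end{theorem}

For $u<y$, let $e(u,y)$ be the unit vector of the pair $\{u,y\}$. Put $e(y,u)=-e(u,y)$ and $e(u,u)=0$.
Let $w$ and $w^+$ give the edge multiplicities of $H_D$ and $H_D^+$. For $Z\subseteq X$ define
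\[
x(Z)=\sum_{u\in Z}\sum_{y\in X}w(u,y)\,e(u,y).
\]
The terms with both ends in $Z$ cancel, so the support of $x(Z)$ is the set of edges of $H_D$ between
$Z$ and $X-Z$. Take $h$ independent maps $M_1,\dots,M_h$ from Theorem~\ref{thm:l0}, independent also
of the choices in Section~\ref{sec:art}. The \emph{sketch} of a vector $x$ is $(M_1x,\dots,M_hx)$, and
we write $\sigma(u,y)$ for the sketch of $e(u,y)$.

\subsection{Range Sums}

We support the following queries for an interval $I\subseteq[1,n]$. Here $y$ is a vertex, $\gamma$ is
a component, and $\tau$ is a star with center $z(\tau)$ and vertex set $A(\tau)$.
\begin{gather*}
\Row(y,I)=\sum_{u\in I}w^+(u,y)\,\sigma(u,y),\qquad
\Row(\gamma,I)=\sum_{y\in P(\gamma)}\Row(y,I),\\
\Star(\tau,I)=\sum_{u\in A(\tau)\cap I}\sigma(u,z(\tau)).
\end{gather*}
For each $y$, $\gamma$, and $\tau$ we keep a balanced search tree with subtree sums, keyed by the
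vertices $u$ that contribute a term. A query takes $\Ot(1)$ time. Inserting or deleting an edge of
$H_D^+$ changes at most four entries, and also takes $\Ot(1)$ time. The trees for stars never change.
The space is $\Ot(1)$ per pair with $w^+>0$, plus $\Ot(m)$ for the stars.

\subsection{Sketches of Segments}

Call a star \emph{affected} if its component is affected. For every segment $I$ and every affected
star $\tau$ we store
\begin{align}
S^+(I)&=\sum_{\gamma\text{ affected}}\Row(\gamma,I)-\sum_{y\in D}\Row(y,I),\label{eq:plus}\\
S^-(I)&=\sum_{\tau\text{ affected},\ z(\tau)\notin D}\Star(\tau,I),\label{eq:minus}\\
\Tot(\tau)&=\sum_{u\in A(\tau)-D}\sigma(u,z(\tau)).\notag
\end{align}

\begin{lemma}\label{lem:formula}
The sketch of $x(I)$ is
\[
S^+(I)-S^-(I)+\sum_{\tau\text{ affected},\ z(\tau)\in I}\Tot(\tau).
\]
\end{lemma}

\begin{proof}
By the definition of $X$, we have $S^+(I)=\sum_{u\in I}\sum_{y\in X}w^+(u,y)\sigma(u,y)$. We must
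subtract the terms of this sum that come from affected stars. Let $\tau$ be such a star. If its center
has failed, it contributes nothing. Otherwise, note that $A(\tau)-D\subseteq X$ by
Lemma~\ref{lem:hier}(2). Its terms with $y=z(\tau)$ sum to $\Star(\tau,I)$. Terms with $u=z(\tau)$
occur only if $z(\tau)\in I$, and then they sum to $-\Tot(\tau)$.
\end{proof}

\begin{lemma}\label{lem:maintain}
When one good set $D$ changes to another good set $D'$ by the failure or recovery of a vertex $v$, the
segments and all stored sums can be updated in $\Ot(d^2/g)$ time.
\end{lemma}

\begin{proof}
We proceed in four steps.

\paragraph{Step 1.}
Keeping $D$, $X$, and the segments as they were, apply the changes of Lemma~\ref{lem:change} to the
range-sum trees. When $w^+(u,y)$ changes by $\delta$ and $u,y\in X$, add $\delta\sigma(u,y)$ to $S^+$
of the segment of $u$, and $\delta\sigma(y,u)$ to $S^+$ of the segment of $y$. This takes $\Ot(d^2/g)$
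time. Now~\eqref{eq:plus} holds for the new multiplicities and the old failed set.

\paragraph{Step 2.}
Replace $D$ by $D'$. At most $h+1$ terms enter or leave the sums in~\eqref{eq:plus}. A star enters or
leaves~\eqref{eq:minus} only if its component changes status or it is an affected star centered at
$v$. By Property 4 of Definition~\ref{def:good}, there are $O(h\lambda)$ such stars. So each segment
that persists is updated with $\Ot(1)$ range queries.

\paragraph{Step 3.}
A component that changes status contains no failed vertex other than $v$. Hence only $O(h)$ segments
appear or disappear. For each new segment, evaluate~\eqref{eq:plus} and~\eqref{eq:minus} directly,
with $O(dh\lambda)$ range queries.

\paragraph{Step 4.}
For each star $\tau$ that stays affected and contains $v$, adjust $\Tot(\tau)$ by
$\pm\sigma(v,z(\tau))$. For each of the at most $h\lambda$ newly affected stars, start from
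$\Star(\tau,[1,n])$ and subtract the terms of its failed vertices.

\medskip
Steps 2--4 take $\Ot(d)$ time in total.
\end{proof}

\subsection{Finding the Connected Components}

\begin{lemma}\label{lem:boruvka}
For fixed $D$ and $H_D$, the segments can be labeled by their connected components in $H_D[X]$ in
$\Ot(d)$ time, with error probability at most $hn^{1-c'}$.
\end{lemma}

\begin{proof}
We run Bor\r{u}vka's algorithm as in~\cite{AGM12}. Lemma~\ref{lem:formula} gives the sketches of all
segments in $\Ot(d)$ time. Initially each segment is its own group. In round $j=1,\dots,h$, for each
group $Z$ we obtain $M_jx(Z)$ by adding up the sketches of its segments. We decode it to find an edge
from $Z$ to $X-Z$, if there is one, and then merge the groups along the edges found.

The groups of round $j$ are independent of $M_j$, so each of the at most $hn$ decodings errs with
probability at most $n^{-c'}$. If none errs, every round at least halves the number of groups that
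have an outgoing edge, and none is left after $h$ rounds. Segments are connected in $H_D[X]$, so the
final groups are its connected components.
\end{proof}

\section{The Complete Oracle}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first consider preprocessing. One run of the construction in Section~\ref{sec:build} examines every
pair inside $A(\gamma)$ for each small or medium $\gamma$. By Lemma~\ref{lem:hier}(3), this takes
$\Ot(d\sum_\gamma|A(\gamma)|)=\Ot(md)$ time, and the expected number of runs is at most two. Within
the same bound we compute the multiplicities of $H_\emptyset^+$ and build the range-sum trees. At any
time, the stars and repair paths have $\Ot(m)$ edges in total, and there are at most $\lambda n$
sentinels. By Lemma~\ref{lem:size}(1), the space is $\Ot(mg^{3/2})$.

An update runs the algorithms of Lemmas~\ref{lem:maintain} and~\ref{lem:boruvka}, and a query runs
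that of Lemma~\ref{lem:query}. We cut off any update that exceeds its time bound, and count this as an
error. Fix a sequence of at most $n^c$ operations. If $C$ and $c'$ are large enough, then by
Lemmas~\ref{lem:good} and~\ref{lem:boruvka}, with probability at least $1-n^{-c}$, every failed set in
the sequence is good and every decoding succeeds. In that event no update is cut off. By
Lemmas~\ref{lem:faithful} and~\ref{lem:reduce}, the labels describe connectivity in $G-D$, so all
answers are correct.

Finally, suppose an adversary chooses operations based on earlier answers. Fix its coins. Each query
has a unique correct answer, so the operations it issues when all answers are correct form one fixed
sequence. The actual run follows this sequence until the first error, and the same bound applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Use the given path as the path of the root, and build the rest of the hierarchy as before. Our value
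of $h$ allows for this extra level. Only the root can now be affected, and its list $A(\cdot)$ is
empty. Declare every component with $|A(\gamma)|\le 2d$ small, and set $g=d$.

The first kind of change in Lemma~\ref{lem:change} then involves no edges, so
Lemma~\ref{lem:size}(2) is not needed. The rest of the analysis uses only $g\le d$ and the fact that a
small component has at most $2d$ neighbors. The update time is therefore $\Ot(d^2/g)=\Ot(d)$. By the
proof of Lemma~\ref{lem:size}(1), a small component with $s$ neighbors makes $\Ot(s\sqrt d)$ claims in
expectation. Hence the space is $\Ot(m\sqrt d)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

With at most $d$ vertices down, a single failure or recovery can be handled polynomially faster than
a batch of $d$ failures. Three questions remain open.

\begin{itemize}
\item Can general graphs be handled with $\Ot(d)$ update and query time? In our structure the obstacle
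is the cost of removing the artificial edges of a newly affected component. For medium components the
quota is $\Ot(dg)$, while $\Ot(d^2/g)$ components are tracked, and the two bounds meet at $d^{3/2}$.
\item Is a truly subquadratic update time possible in $\Ot(m)$ space, or without knowing $d$ in advance?
\item Can Theorem~\ref{thm:main} be made deterministic? This would require replacements for the random
centers and sentinels as well as for the sketches.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{AGM12} K.~J. Ahn, S.~Guha, and A.~McGregor.
Analyzing graph structure via linear measurements. In \emph{SODA}, 2012.

\bibitem{AV26} J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem{BCCK16} S.~Baswana, S.~R. Chaudhury, K.~Choudhary, and S.~Khan.
Dynamic DFS in undirected graphs: breaking the $O(m)$ barrier. In \emph{SODA}, 2016.

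\bibitem{BFSW26} S.~Bhattacharya, E.~Farokhnejad, T.~Saranurak, and H.~Wang.
Connectivity oracles under vertex failures via a simple and fast low-degree Steiner forest
decomposition. arXiv:2609.02388, 2026.

\bibitem{CPR11} T.~M. Chan, M.~P\v{a}tra\c{s}cu, and L.~Roditty.
Dynamic connectivity: connecting to networks and geometry. \emph{SIAM J. Comput.}, 40(2), 2011.

\bibitem{DP10} R.~Duan and S.~Pettie.
Connectivity oracles for failure prone graphs. In \emph{STOC}, 2010.

\bibitem{DP20} R.~Duan and S.~Pettie.
Connectivity oracles for graphs subject to vertex failures. \emph{SIAM J. Comput.}, 49(6), 2020.
arXiv:1607.06865.

\bibitem{FI00} D.~Frigioni and G.~F. Italiano.
Dynamically switching vertices in planar graphs. \emph{Algorithmica}, 28(1), 2000.

\bibitem{HKNS15} M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak.
Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication
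conjecture. In \emph{STOC}, 2015.

\bibitem{HN16} M.~Henzinger and S.~Neumann.
Incremental and fully dynamic subgraph connectivity for emergency planning. In \emph{ESA}, 2016.

\bibitem{JST11} H.~Jowhari, M.~Sa\u{g}lam, and G.~Tardos.
Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems.
In \emph{PODS}, 2011.

\bibitem{KKM13} B.~M. Kapron, V.~King, and B.~Mountjoy.
Dynamic graph connectivity in polylogarithmic worst case time. In \emph{SODA}, 2013.

\bibitem{KPP16} T.~Kopelowitz, S.~Pettie, and E.~Porat.
Higher lower bounds from the 3SUM conjecture. In \emph{SODA}, 2016.

\bibitem{Kos23} E.~Kosinas.
Connectivity queries under vertex failures: not optimal, but practical. In \emph{ESA}, 2023.

\bibitem{LLPSW26} X.~Li, Y.~Long, D.~Pidugu, T.~Saranurak, and B.~Wang.
Connectivity oracle under vertex failures by shortcutting unbreakable decomposition.
arXiv:2605.07168, 2026.

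\bibitem{LS22} Y.~Long and T.~Saranurak.
Near-optimal deterministic vertex-failure connectivity oracles. In \emph{FOCS}, 2022.
arXiv:2205.03930.

\bibitem{LW24} Y.~Long and Y.~Wang.
Better decremental and fully dynamic sensitivity oracles for subgraph connectivity.
In \emph{ICALP}, 2024.

\bibitem{MPY26} S.~Meierhans, M.~Probst Gutenberg, and Y.-C. Yeh.
Dynamic connectivity, minimum spanning tree, and 2-edge connectivity with polylogarithmic worst-case
update time. arXiv:2610.00491, 2026.

\bibitem{Chaff} M.~W. Moskewicz, C.~F. Madigan, Y.~Zhao, L.~Zhang, and S.~Malik.
Chaff: engineering an efficient SAT solver. In \emph{DAC}, 2001.

\bibitem{PSSTV22} M.~Pilipczuk, N.~Schirrmacher, S.~Siebertz, S.~Toru\'nczyk, and A.~Vigny.
Algorithms and data structures for first-order logic with connectivity under vertex failures.
In \emph{ICALP}, 2022.

\end{thebibliography}

\end{document}
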